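\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\covol}{\operatorname{covol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{A Four-Rotation Obstruction\\in the Bounded Steinhaus Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
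\maketitle

\begin{abstract}
A Steinhaus set is a fundamental domain for every rotated copy of $\ZZ^2$. Croft and Beck showed that no such set is both bounded and measurable. We study the finite form of the problem, introduced by Kolountzakis, in which only finitely many lattices are prescribed. Grepstad and Kolountzakis proved that two lattices of equal covolume always have a bounded measurable common fundamental domain.
We prove that four rotations of $\ZZ^2$ need not have one. The angles $0$, $\pi/6$, $\pi/3$ and $\arccos(1/7)$ are an example: every measurable set that tiles with these four lattices, at any positive level, has infinite second moment. Every planar lattice has four such rotations, and so does $\ZZ^d$ for each $d\ge2$. We also give three lattices that have a bounded common fundamental domain and a measurable one, but none with both properties.
The proof for rotations compares a Weierstrass-type product built from the tile with a product of theta functions.
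\end{abstract}

\section{Introduction and main results}
Tiling with a lattice forces the Fourier transform of the tile to vanish on the nonzero points of the dual lattice. If all rotations of the lattice are prescribed, these zeros fill infinitely many circles, and the tile cannot have compact support. If only finitely many are prescribed, the zeros are compatible with compact support. Any obstruction must then use the values of the tile. We exhibit an obstruction of this kind for four rotations.

A \emph{fundamental domain} of a full-rank lattice $\Lambda\subset\RR^d$ is a set meeting each coset of $\Lambda$ exactly once. A function $h\in L^1(\RR^d)$ \emph{tiles with $\Lambda$ at level $k$} if
\begin{equation}\label{eq:tiling}
 \sum_{\lambda\in\Lambda}h(x+\lambda)=k\qquad\text{for almost every }x.
\end{equation}
A set tiles if its indicator does. Our nonexistence results assume only \eqref{eq:tiling}, so they also cover fundamental domains up to null sets. Two lattices are \emph{commensurable} if their intersection has finite index in both.

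Steinhaus asked for a common fundamental domain of all rotations of $\ZZ^2$. Jackson and Mauldin constructed one \cite{JM}. Croft \cite{Croft} and Beck \cite{Beck} proved that a measurable solution cannot be bounded. Kolountzakis and Wolff \cite{KW} proved that its moments of order greater than $46/27$ must be infinite.

Kolountzakis \cite{K97} introduced the problem for finitely many lattices of equal covolume. He obtained a measurable common fundamental domain, in general unbounded, when the dual lattices have direct sum. He obtained a bounded one, not necessarily measurable, when the lattices themselves have direct sum. Han and Wang \cite{HW} removed the hypothesis from the measurable result for two lattices. Whether boundedness and measurability can be achieved together remained open even for two lattices \cite[Open Problem 5]{K04}, until Grepstad and Kolountzakis proved that they can \cite{GK}; see also \cite{Spy}. Loukaki and Spyridakis \cite{LS} raise the question for three lattices and settle it when the sum is discrete.

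Some triples of commensurable lattices have no common fundamental domain at all \cite{K97,LS}. By the Jackson--Mauldin theorem, this algebraic obstruction never occurs for rotations of $\ZZ^2$. Two questions therefore remain. Does every finite set of rotations of $\ZZ^2$ have a bounded measurable common fundamental domain? For a general finite family, does the existence of a measurable common fundamental domain imply that of a bounded measurable one? We answer both in the negative.

\begin{theorem}[Four rotations of the square lattice]\label{thm:main}
Let $\Lambda_1,\ldots,\Lambda_4$ be pairwise incommensurable rotated copies of $\ZZ^2$ whose sum has rank four as an abelian group. If an integer-valued function $h\in L^1(\RR^2)$ tiles with every $\Lambda_j$ at a nonzero level, then
\begin{equation}\label{eq:moment}
 \int_{\RR^2}|x|^2\,|h(x)|\,dx=\infty.
\end{equation}
\end{theorem}

\begin{corollary}[The bounded finite Steinhaus problem]\label{cor:steinhaus}
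Let $d\ge2$, and rotate $\ZZ^d$ in a coordinate plane by the angles
\[
 0,\qquad \frac\pi6,\qquad \frac\pi3,\qquad \arccos\frac17.
\]
Every measurable set that tiles with these four lattices at a positive level has infinite second moment. In particular, they have no bounded measurable common fundamental domain.
\end{corollary}

The arithmetic of the square lattice is not essential. Identify $\RR^2$ with $\CC$. A lattice $\Lambda$ has \emph{complex multiplication} by an imaginary quadratic field $F$ if $\QQ\Lambda=F\lambda$ for some $\lambda\ne0$. This holds for at most one $F$.

\begin{theorem}[Arbitrary planar lattices]\label{thm:general}
Let $\Lambda\subset\CC$ be a lattice without complex multiplication by the imaginary quadratic field $F$. Let $\omega_1,\ldots,\omega_4\in F$ have modulus one and distinct squares. Then the conclusion of Theorem~\ref{thm:main} holds for $\Lambda_j=\omega_j\Lambda$.
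\end{theorem}

The numbers $z/\bar z$, with $z\in F\setminus\{0\}$, are dense in the unit circle. Thus, for every planar lattice, the obstructed quadruples of rotations are dense among all quadruples.

If the lattices are not required to be congruent, three suffice. By \cite{GK}, this is the least possible number.

\begin{theorem}[Three lattices]\label{thm:three}
For irrational $\alpha$, put
\[
 L_1=2\ZZ\times\ZZ,\qquad L_2=\ZZ\times2\ZZ,\qquad L_3=\ZZ(1,\alpha)+\ZZ(0,2).
\]
These lattices have a bounded common fundamental domain. For $p>0$, they have a Lebesgue measurable common fundamental domain $\Omega$ with $\int_\Omega|x|^p\,dx<\infty$ if and only if $p<1$.
\end{theorem}

We do not decide whether three rotations of $\ZZ^2$ can be obstructed. Theorem~\ref{thm:main} also says nothing about measurable sets of infinite second moment.

The proofs use some known tools. A lift of the sum of two lattices to a lattice in a larger space, as in the theory of cut-and-project sets, is used for the positive result in \cite{GK}. Canonical products and theta functions are classical \cite[Chapter XX]{WW}. Lemma~\ref{lem:cocycle} is a form of the fact that a linear skew-product cocycle of nonzero degree is not a measurable coboundary; see Anzai \cite{Anzai} and Furstenberg \cite{Fur}. At $\alpha=1$, the lattices of Theorem~\ref{thm:three} are the example of \cite{K97} with no common fundamental domain. For irrational $\alpha$, we combine its parity argument with the eigenvalue obstruction to measurable matchings, as in Laczkovich \cite{Lac}. Counting the edges of a matching that cross a cut, in order to exclude a finite first moment, appears in \cite{HPPS}.

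\subsection{Outline of the proof}
A field conjugation places the four lattices on four complex lines $w=A_jx$ inside a single lattice $\LL\subset\CC^2$. We choose coefficients $c_j$ with integer real parts so that
\[
 \Im\sum_jc_j\log(w-A_jx)
\]
is well defined modulo $2\pi$ and is $O(|x/w|^3)$ for large $w$. If $h$ is integer-valued and has finite second moment, this expression can be weighted by $h(x)$ and summed over $\LL$. Exponentiation gives a periodic function $U$ of modulus one.

The four tiling identities determine the logarithmic derivative of $U$ in $w$ up to a constant. Hence $U$ agrees with an explicit product of theta functions, up to an exponential and a factor $g(x)$. The transformation law of the theta functions shows that arbitrarily small translations multiply $g$ by characters of arbitrarily high frequency. No measurable function of modulus one behaves in this way. Theorem~\ref{thm:three} is proved separately in Section~\ref{sec:three}.

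\section{Fourier and theta-function preliminaries}\label{sec:prelim}
Write $e(t)=e^{2\pi\ii t}$ and $\langle\xi,x\rangle=\Re(\bar\xi x)$ for $\xi,x\in\CC$. Integrals over $\CC$ are taken with respect to area, and
\[
 \widehat h(\xi)=\int_\CC h(x)\,e(-\langle\xi,x\rangle)\,dx.
\]
The dual of a lattice $\Lambda\subset\CC$ of covolume $v$ is $\Lambda^*=\ii v^{-1}\Lambda$. Taking Fourier coefficients in \eqref{eq:tiling} gives
\begin{equation}\label{eq:zeros}
 \widehat h(0)=kv,\qquad \widehat h(\xi)=0\quad(\xi\in\Lambda^*\setminus\{0\}).
\end{equation}
In particular, a function tiles at the same level with all lattices of a given covolume with which it tiles. We also use the identities
\begin{equation}\label{eq:dbar}
 \partial_{\bar w}\frac1w=\pi\delta_0,\qquad
 \partial_{\bar w}\,e(\langle\eta,w\rangle)=\pi\ii\eta\,e(\langle\eta,w\rangle),
\end{equation}
the first in the sense of distributions.

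\begin{lemma}[Theta functions]\label{lem:theta}
Let $M\subset\CC$ be a lattice, let $m\ge1$ be an integer, and put $\rho=m/\covol M$. There is an entire function $\theta$ whose zeros are the points of $M$, each of order $m$, such that
\begin{equation}\label{eq:theta}
 \theta(u+\mu)=\pm\exp\bigl(\pi\rho\,\bar\mu(u+\mu/2)\bigr)\theta(u)\qquad(\mu\in M).
\end{equation}
The sign depends only on $\mu$. The function
\[
 Z(u)=\frac{\theta'(u)}{\theta(u)}-\pi\rho\,\bar u
\]
belongs to $L^1(\CC/M)$, and its Fourier coefficient at $\eta\in M^*\setminus\{0\}$ is $\rho/(\ii\eta)$.
\end{lemma}
\begin{proof}
The Weierstrass function $\sigma$ of $M$ has simple zeros exactly on $M$ and satisfies
\[
 \sigma(u+\mu)=\pm e^{H(\mu)(u+\mu/2)}\sigma(u)
\]
for an additive map $H\colon M\to\CC$ \cite[Chapter XX]{WW}. Write $H(\mu)=a\mu+b\bar\mu$. For a positively oriented basis $\mu_1,\mu_2$, Legendre's relation $H(\mu_1)\mu_2-H(\mu_2)\mu_1=2\pi\ii$ gives $b=\pi/\covol M$. Thus $\theta(u)=(e^{-au^2/2}\sigma(u))^m$ satisfies \eqref{eq:theta}.

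Logarithmic differentiation of \eqref{eq:theta} shows that $Z$ is periodic. Its singularities are simple poles, so it is integrable. By \eqref{eq:dbar},
\[
 \partial_{\bar u}Z=\pi m\sum_{\mu\in M}\delta_\mu-\pi\rho.
\]
The right-hand side has Fourier coefficient $\pi\rho$ at every nonzero $\eta\in M^*$. Division by $\pi\ii\eta$ gives the last assertion.
\end{proof}

\begin{lemma}[Small translations]\label{lem:cocycle}
Let $\gamma_n\to0$ and $|\xi_n|\to\infty$ in $\CC$, and let $|C_n|=1$. There is no measurable $g\colon\CC\to\CC$ with $|g|=1$ such that, for every $n$,
\[
 g(x+\gamma_n)=C_n\,e(\langle\xi_n,x\rangle)\,g(x)\qquad\text{for almost every }x.
\]
\end{lemma}
\begin{proof}
Integrate $g(x+\gamma_n)\overline{g(x)}$ over the unit square. The integral tends to $1$ by continuity of translation in $L^1_{\mathrm{loc}}$. It tends to $0$ by the displayed identity and the Riemann--Lebesgue lemma.
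\end{proof}

\section{Lifting four rotations to one lattice}\label{sec:lift}
Let $\Lambda_1,\ldots,\Lambda_4\subset\CC$ be lattices of equal covolume. A \emph{lift} of this family consists of a lattice $\LL\subset\CC^2$, distinct numbers $A_1,\ldots,A_4$ of modulus one, and a nonzero vector $(c_1,\ldots,c_4)\in\CC^4$, subject to the following conditions:
\begin{align*}
 \mathrm{(L1)}\quad&\text{the projection of $\LL$ to the first coordinate is dense in $\CC$},\\
 \mathrm{(L2)}\quad&(\lambda,A_j\lambda)\in\LL\quad\text{for all $j$ and all $\lambda\in\Lambda_j$},\\
 \mathrm{(L3)}\quad&\textstyle\sum_jc_j=\sum_jc_jA_j=\sum_jc_jA_j^2=0,\\
 \mathrm{(L4)}\quad&\Re c_j\in\ZZ\quad\text{for all $j$}.
\end{align*}
By Lagrange interpolation, (L3) holds for
\begin{equation}\label{eq:coeff}
 c_j=t\prod_{l\ne j}(A_j-A_l)^{-1},\qquad t\in\CC\setminus\{0\}.
\end{equation}
The matrix $(A_j^m)$, with $1\le j\le4$ and $-1\le m\le2$, is invertible by the Vandermonde formula. Since $\bar A_j=A_j^{-1}$, every lift satisfies
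\begin{equation}\label{eq:beta}
 \beta:=\sum_jc_j\bar A_j\ne0.
\end{equation}

\begin{lemma}[The square lattice]\label{lem:square}
The lattices in Theorem~\ref{thm:main} have a lift.
\end{lemma}
\begin{proof}
Rotating both coordinates of $\CC^2$ by the same angle carries lifts to lifts. We may therefore write $\Lambda_j=\omega_j\ZZ[\ii]$, with $|\omega_j|=1$ and $\omega_1=1$. Incommensurability means that $\omega_j/\omega_l\notin\QQ(\ii)$ for $j\ne l$. By the rank hypothesis, $K=\sum_j\omega_j\QQ(\ii)$ has dimension two over $\QQ(\ii)$. Hence $\omega_3=a+b\omega_2$ with nonzero $a,b\in\QQ(\ii)$. The equation $|\omega_3|^2=1$ gives
\[
 \bar ab\,\omega_2+a\bar b\,\omega_2^{-1}\in\QQ.
\]
Thus $\omega_2$ is quadratic over $\QQ(\ii)$, and $K$ is a field. It is stable under complex conjugation, because $\bar\omega_2=\omega_2^{-1}$. It follows that $K=K_0(\ii)$, where $K_0=K\cap\RR=\QQ(\sqrt n)$ is a real quadratic field.

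Let $z\mapsto z^\sharp$ be the automorphism of $K$ that fixes $\ii$ and changes the sign of $\sqrt n$. It commutes with complex conjugation. Put
\[
 \LL=\{(\gamma,\gamma^\sharp):\gamma\in\Lambda_1+\cdots+\Lambda_4\},
 \qquad A_j=\omega_j^\sharp/\omega_j.
\]
The sum of the $\Lambda_j$ is finitely generated and spans $K$ over $\QQ$. Its Minkowski embedding $\LL$ is therefore a lattice. The sum contains a nonzero integer multiple of $\ZZ[\ii]+\sqrt n\,\ZZ[\ii]$, which proves (L1). Condition (L2) follows from the definition. The $A_j$ have modulus one, and $A_j=A_l$ would put $\omega_j/\omega_l$ in the fixed field $\QQ(\ii)$.

For $t\in K$, the numbers \eqref{eq:coeff} have real parts in $K_0$. The $\QQ$-linear map
\[
 K\longrightarrow(K_0/\QQ)^3,\qquad t\longmapsto(\Re c_1,\Re c_2,\Re c_3)
\]
goes from a space of dimension four to one of dimension three. Choose $t\ne0$ in its kernel. Then $\Re c_4$ is rational too, since $\sum_jc_j=0$. Multiplying $t$ by a positive integer gives (L4).
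\end{proof}

\begin{lemma}[An arbitrary lattice]\label{lem:arbitrary}
The lattices in Theorem~\ref{thm:general} have a lift.
\end{lemma}
\begin{proof}
Write $F=\QQ(\tau)$, where $\tau^2$ is a negative integer. Choose a positive integer $q$ with $q\omega_j\in\ZZ+\ZZ\tau$ for all $j$, and put
\[
 \LL=\{q^{-1}(\lambda+\tau\mu,\ \lambda-\tau\mu):\lambda,\mu\in\Lambda\},
 \qquad A_j=\bar\omega_j/\omega_j=\omega_j^{-2}.
\]
This is the image of $\Lambda\times\Lambda$ under an invertible linear map, so it is a lattice. It contains $(\omega_j\lambda,\bar\omega_j\lambda)$ for every $\lambda\in\Lambda$, which is (L2). The $A_j$ are distinct elements of $F$. Since elements of $F$ have rational real parts, \eqref{eq:coeff} gives (L3) and (L4) for a suitable positive integer $t$.

If $\Lambda+\tau\Lambda$ were not dense, some $\xi\ne0$ would pair integrally with it. Both $\xi$ and $\bar\tau\xi$ would lie in $\Lambda^*$, so $\QQ\Lambda^*=F\xi$. As $\Lambda^*$ is a complex multiple of $\Lambda$, the lattice $\Lambda$ would have complex multiplication by $F$. This proves (L1).
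\end{proof}

Both rotation theorems now reduce to one statement.

\begin{proposition}[The second-moment obstruction]\label{prop:obstruction}
Suppose that four lattices of equal covolume have a lift. Then every integer-valued $h\in L^1(\CC)$ that tiles with all four at a nonzero level satisfies \eqref{eq:moment}.
\end{proposition}

\section{The product attached to a tile}\label{sec:product}
In this section and the next, we fix a lift and suppose that Proposition~\ref{prop:obstruction} fails. Let $v$ be the common covolume. After changing the sign of $h$ if necessary, we have an integer-valued function that tiles with every $\Lambda_j$ at an integer level $k\ge1$, and
\begin{equation}\label{eq:finite}
 \int_\CC(1+|x|^2)\,|h(x)|\,dx<\infty.
\end{equation}
Points of $\CC^2$ are written $(x,w)$, and points of $\LL$ are written $(\gamma,\delta)$. Put
\[
 p_j(x,w)=w-A_jx.
\]

By (L4), the formula
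\[
 \chi_j(e^z)=\exp\bigl(\ii\Im(c_jz)\bigr)
\]
is unchanged when $2\pi\ii$ is added to $z$. It defines a homomorphism $\chi_j$ from $\CC^\times$ to the unit circle. If $f$ is holomorphic and nonzero near the segment from $w$ to $w+t$, then
\begin{equation}\label{eq:segment}
 \frac{\chi_j(f(w+t))}{\chi_j(f(w))}
 =\exp\left(\ii\Im\int_0^1c_j\,\frac{f'}{f}(w+st)\,t\,ds\right).
\end{equation}
Away from the four lines $p_j=0$, define
\[
 \Phi(x,w)=\prod_j\chi_j\bigl(p_j(x,w)\bigr),\qquad
 R(x,w)=\sum_j\frac{c_j}{p_j(x,w)}.
\]

\begin{lemma}[Kernel estimates]\label{lem:kernel}
There are finite constants $C_1,C_2$ such that, for $x\ne0$,
\[
 \int_\CC|\Phi(x,w)-1|\,dw=C_1|x|^2,\qquad
 \int_\CC|R(x,w)|\,dw=C_2|x|.
\]
\end{lemma}
\begin{proof}
Since $\sum_jc_j=0$, the product of the four homomorphisms $\chi_j$ is trivial. Hence
\[
 \Phi(x,w)=\Phi(1,w/x),\qquad R(x,w)=x^{-1}R(1,w/x).
\]
It suffices to prove that both integrals converge at $x=1$. The first integrand is bounded, and the second has only simple poles. For $|w|\ge2$, condition (L3) gives
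\[
 \sum_jc_j\log(1-A_j/w)=-\sum_{m\ge3}\frac1{mw^m}\sum_jc_jA_j^m.
\]
Therefore $\Phi(1,w)-1=O(|w|^{-3})$. The same expansion gives $R(1,w)=O(|w|^{-4})$. Both bounds are integrable at infinity.
\end{proof}

\begin{lemma}[The periodic product]\label{lem:product}
The product and the series
\begin{align*}
 U(x,w)&=\prod_{(\gamma,\delta)\in\LL}\Phi(x+\gamma,w+\delta)^{h(x+\gamma)},\\
 D(x,w)&=\sum_{(\gamma,\delta)\in\LL}h(x+\gamma)\,R(x+\gamma,w+\delta)
\end{align*}
converge absolutely almost everywhere. They define measurable $\LL$-periodic functions, with $|U|=1$ and $D\in L^1(\CC^2/\LL)$. For each $t\in\CC$,
\begin{equation}\label{eq:increment}
 \frac{U(x,w+t)}{U(x,w)}=\exp\left(\ii\Im\int_0^1D(x,w+st)\,t\,ds\right)
 \qquad\text{for almost every }(x,w).
\end{equation}
\end{lemma}
\begin{proof}
The powers are defined because $h$ is integer-valued, and $|\Phi^h-1|\le|h|\,|\Phi-1|$. By Lemma~\ref{lem:kernel} and \eqref{eq:finite}, the functions $h(x)(\Phi(x,w)-1)$ and $h(x)R(x,w)$ belong to $L^1(\CC^2)$. The periodizations of their absolute values are therefore integrable on $\CC^2/\LL$. This proves the assertions about convergence and integrability. Absolute convergence allows reindexing, which gives periodicity.

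Fix $t$. For almost every $(x,w)$, the segment from $(x,w)$ to $(x,w+t)$ avoids the countably many $\LL$-translates of the lines $p_j=0$. By Fubini's theorem, the periodization of $|hR|$ is also integrable along almost every such segment. Apply \eqref{eq:segment} to each factor of $U$, and sum the integrals by dominated convergence. This gives \eqref{eq:increment}.
\end{proof}

We next show that $D$ depends on the tile only through its level and an additive constant. By (L2), the group $\LL\cap\ker p_j$ is a lattice in $\ker p_j$. It follows that $M_j=p_j(\LL)$ is a lattice in $\CC$. Let $m_j$ be the index of $\{(\lambda,A_j\lambda):\lambda\in\Lambda_j\}$ in $\LL\cap\ker p_j$. The map $(x,w)\mapsto(x,p_j(x,w))$ preserves volume, so $\covol\LL=(v/m_j)\covol M_j$. Thus the positive number
\begin{equation}\label{eq:rho}
 \rho:=\frac{kv}{\covol\LL}=\frac{km_j}{\covol M_j}
\end{equation}
does not depend on $j$. Let $\theta_j$ and $Z_j$ be the functions of Lemma~\ref{lem:theta} for the lattice $M_j$ and the multiplicity $km_j$.

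\begin{lemma}[The logarithmic derivative]\label{lem:derivative}
There is a constant $\kappa\in\CC$ such that, almost everywhere,
\[
 D=\kappa+\sum_jc_j\,Z_j\circ p_j.
\]
\end{lemma}
\begin{proof}
Each $p_j$ induces a surjective homomorphism $\CC^2/\LL\to\CC/M_j$, so both sides are integrable on $\CC^2/\LL$. We compare their Fourier coefficients at a nonzero $(\xi,\eta)\in\LL^*$. Condition (L1) forces $\eta\ne0$.

For fixed $x$, the integrable function $R(x,\cdot)$ satisfies $\partial_{\bar w}R=\pi\sum_jc_j\delta_{A_jx}$. By \eqref{eq:dbar},
\[
 \int_\CC R(x,w)\,e(-\langle\eta,w\rangle)\,dw
 =\frac1{\ii\eta}\sum_jc_j\,e(-\langle\bar A_j\eta,x\rangle).
\]
Unfolding the periodization shows that the coefficient of $D$ at $(\xi,\eta)$ is
\[
 \frac1{\ii\eta\,\covol\LL}\sum_jc_j\,\widehat h(\xi+\bar A_j\eta).
\]
Condition (L2) gives $\xi+\bar A_j\eta\in\Lambda_j^*$. By \eqref{eq:zeros} and \eqref{eq:rho}, the coefficient equals
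\begin{equation}\label{eq:coefficient}
 \frac{\rho}{\ii\eta}\sum_{j:\ \xi=-\bar A_j\eta}c_j.
\end{equation}

The characters of $\CC^2/\LL$ that factor through $p_j$ are exactly those with $\xi=-\bar A_j\eta$, and for these $\eta\in M_j^*$. By Lemma~\ref{lem:theta}, the coefficient of $Z_j\circ p_j$ is $\rho/(\ii\eta)$ at such a character. It is zero at every other character. Summing over $j$ gives \eqref{eq:coefficient} again.
\end{proof}

\section{Excluding a finite second moment}\label{sec:exclusion}
The theta functions give a second product with almost the same logarithmic derivative as $U$. This second product is not periodic.

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Define, almost everywhere,
\[
 V(x,w)=\prod_j\chi_j\bigl(\theta_j(p_j(x,w))\bigr).
\]
By (L3) and \eqref{eq:beta}, we have $\sum_jc_j\,\overline{p_j(x,w)}=-\beta\bar x$. Lemma~\ref{lem:derivative} and the definition of $Z_j$ therefore give
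\begin{equation}\label{eq:Vderivative}
 \sum_jc_j\,\frac{\theta_j'}{\theta_j}\bigl(p_j(x,w)\bigr)=D(x,w)-\kappa-\pi\rho\beta\bar x.
\end{equation}
Put
\[
 W(x,w)=\frac{V(x,w)}{U(x,w)}\exp\Bigl(\ii\Im\bigl((\kappa+\pi\rho\beta\bar x)w\bigr)\Bigr).
\]
Equations \eqref{eq:segment}, \eqref{eq:increment} and \eqref{eq:Vderivative} show that, for each $t\in\CC$, we have $W(x,w+t)=W(x,w)$ almost everywhere. By Fubini's theorem, there is a measurable function $g$ with $|g|=1$ such that
\begin{equation}\label{eq:g}
 W(x,w)=g(x)\qquad\text{for almost every }(x,w).
\end{equation}

Fix $(\gamma,\delta)\in\LL$, and let $\mu_j=\delta-A_j\gamma\in M_j$. Using $|A_j|=1$ and (L3), we find
\begin{align*}
 \sum_jc_j\,\bar\mu_j\,p_j(x,w)
 &=(\bar\delta w+\bar\gamma x)\sum_jc_j-\bar\delta x\sum_jc_jA_j-\bar\gamma w\sum_jc_j\bar A_j\\
 &=-\beta\bar\gamma w.
\end{align*}
The transformation law \eqref{eq:theta} now gives
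\[
 V(x+\gamma,w+\delta)=C\exp\bigl(-\ii\pi\rho\Im(\beta\bar\gamma w)\bigr)\,V(x,w),
\]
where $C$ has modulus one and depends only on $(\gamma,\delta)$. Under the same translation, $U$ is unchanged, and the exponential in the definition of $W$ is multiplied by
\[
 \exp\Bigl(\ii\Im\bigl(\kappa\delta+\pi\rho\beta(\bar x\delta+\bar\gamma w+\bar\gamma\delta)\bigr)\Bigr).
\]
The terms containing $w$ cancel. By \eqref{eq:g}, there is a constant $C'$ of modulus one, again depending only on $(\gamma,\delta)$, such that
\begin{equation}\label{eq:cocycle}
 g(x+\gamma)=C'\exp\bigl(\ii\pi\rho\Im(\beta\delta\bar x)\bigr)\,g(x)
 \qquad\text{for almost every }x.
\end{equation}

By (L1), there are points $(\gamma_n,\delta_n)\in\LL$ with the $\gamma_n$ distinct and tending to zero. Since $\LL$ is discrete, $|\delta_n|\to\infty$. The character of $x$ in \eqref{eq:cocycle} has frequency of length $\rho|\beta|\,|\delta_n|/2$. This tends to infinity by \eqref{eq:beta} and \eqref{eq:rho}, contrary to Lemma~\ref{lem:cocycle}.
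\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}]
Combine Proposition~\ref{prop:obstruction} with Lemmas~\ref{lem:square} and~\ref{lem:arbitrary}, respectively.
\end{proof}

\begin{remark}[The role of the values]\label{rem:values}
Let $P_j$ be a fundamental parallelogram of $\Lambda_j$. The convolution $v^{-3}\,\ind_{P_1}*\cdots*\ind_{P_4}$ is continuous, nonnegative and compactly supported, and it tiles with all four lattices at level one; compare \cite{KP}. Thus the conditions \eqref{eq:zeros} alone cannot give \eqref{eq:moment}.

Integrality can, however, be replaced by the assumption that $h$ takes finitely many complex values. In that case $\{h\ne0\}$ has finite measure, so the sums \eqref{eq:tiling} are finite almost everywhere. The level $k$ then lies in the free abelian group $G$ generated by the values. Choose a homomorphism $\varphi\colon G\to\ZZ$ with $\varphi(k)\ne0$. The function $\varphi\circ h$ tiles at level $\varphi(k)$ and is bounded in modulus by a constant multiple of $|h|$, so Proposition~\ref{prop:obstruction} applies.
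\end{remark}

\subsection{An explicit quadruple}
\begin{proof}[Proof of Corollary~\ref{cor:steinhaus}]
Take $\Lambda=\ZZ[\ii]$, $F=\QQ(\sqrt{-3})$, and
\[
 \omega_1=1,\qquad \omega_2=e^{2\pi\ii/3},\qquad \omega_3=e^{\pi\ii/3},\qquad
 \omega_4=\frac{1+4\sqrt{-3}}7.
\]
These numbers have modulus one and distinct squares. Since $\omega_2=\ii e^{\pi\ii/6}$, the lattices $\omega_j\Lambda$ are the four stated rotations of $\ZZ^2$. Theorem~\ref{thm:general} proves the case $d=2$.

For $d>2$, the lattices are $\omega_j\Lambda\times\ZZ^{d-2}$. Suppose that $\Omega$ tiles with them at a positive level and has finite second moment. For $t\in[0,1)^{d-2}$, put
\[
 h_t(x)=\sum_{m\in\ZZ^{d-2}}\ind_\Omega(x,t+m).
\]
By Fubini's theorem, for almost every $t$ this function satisfies \eqref{eq:finite} and tiles with every $\omega_j\Lambda$ at the same positive level. It is integer-valued almost everywhere, which contradicts Theorem~\ref{thm:general}.
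\end{proof}

The lift can be written down in this example. The slopes $A_1,A_2,A_3$ are the cube roots of unity, and $A_4=a=-(47+8\sqrt{-3})/49$. Before multiplication by a common denominator,
\[
 c_j=1+a\bar A_j+a^2\bar A_j^2\quad(1\le j\le3),\qquad c_4=-3,\qquad \beta=3(a^2-\bar a).
\]

\section{Three lattices and the first-moment threshold}\label{sec:three}
Fix an irrational number $\alpha$. An \emph{odd matching} is a partition of $\RR/\ZZ$ into pairs $\{t,t+m\alpha\}$, where the \emph{length} $m$ is a positive odd integer that may depend on the pair.

\begin{lemma}[Domains from matchings]\label{lem:matching}
Given an odd matching, represent each pair by $t\in[0,1)$ and $t'=t+m\alpha$. Let $S\subset\ZZ\times(\RR/2\ZZ)$ consist of the points
\[
 (0,t),\qquad(0,t'),\qquad(-m,t+1),\qquad(m,t'+1),
\]
taken over all pairs. Then
\[
 \Omega=\{(s+a,y):0\le s<1,\ 0\le y<2,\ (a,y)\in S\}
\]
is a common fundamental domain of $L_1,L_2,L_3$.
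\end{lemma}
\begin{proof}
All three lattices lie in $\ZZ\times\RR$ and contain $(0,2)$. Their cosets in $\ZZ\times\RR$ are labelled by
\[
 (a\bmod2,\ y\bmod1),\qquad y\bmod2,\qquad y-a\alpha\bmod2,
\]
respectively. Since $m$ is odd, the first map sends the four points bijectively to $\{0,1\}\times\{t,t'\}$. Each of the other two sends them bijectively to $\{t,t',t+1,t'+1\}$. The pairs partition $\RR/\ZZ$, so each label occurs exactly once.
\end{proof}

\begin{lemma}[A parity obstruction]\label{lem:parity}
A measurable set that tiles with $L_1,L_2,L_3$ at level one has infinite first moment.
\end{lemma}
\begin{proof}
Suppose that $\Omega$ is such a set with finite first moment. For $0\le s<1$ and $y\in\RR$, put
\[
 T(s,y)=\{(a,b,c)\in\ZZ^3:(s+a,\ y+b+c\alpha)\in\Omega\}.
\]
For almost every $(s,y)$, the tiling identities say that each of the maps
\begin{equation}\label{eq:labels}
 (a\bmod2,\ c),\qquad(b\bmod2,\ c),\qquad(b\bmod2,\ c-a)
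\end{equation}
is a bijection from $T(s,y)$ to $(\ZZ/2\ZZ)\times\ZZ$. Define
\[
 \varepsilon(s,y)=\sum_{(a,b,c)\in T(s,y)}(a+b+c)\bigl(\ind_{c\ge0}-\ind_{c\ge a}\bigr)\pmod2.
\]
For each $a$, the last factor is nonzero for exactly $|a|$ values of $c$. The number of points of $T(s,y)$ at which it is nonzero, integrated over $s$ and over any unit interval of $y$, is therefore
\[
 \sum_{a\in\ZZ}|a|\,\bigl|\Omega\cap([a,a+1)\times\RR)\bigr|<\infty.
\]
Thus $\varepsilon$ is defined almost everywhere and is measurable. It has period $2$ in $y$.

Replacing $y$ by $y+1+\alpha$ subtracts $(0,1,1)$ from each point of $T(s,y)$. This preserves the parity of $a+b+c$. Hence
\[
 \varepsilon(s,y)-\varepsilon(s,y+1+\alpha)
 \equiv\sum_{c=0}(a+b)-\sum_{c=a}b\pmod2,
\]
where both sums run over points of $T(s,y)$. By \eqref{eq:labels}, exactly two points have $c=0$. Their values of $a$ have opposite parities, and so do their values of $b$. The first sum is therefore even. Exactly two points have $c=a$, and their values of $b$ have opposite parities. The second sum is odd.

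For almost every $s$, the function $f(y)=(-1)^{\varepsilon(s,y)}$ thus has period $2$ and satisfies $f(y+1+\alpha)=-f(y)$ almost everywhere. A nonzero Fourier coefficient of $f$ would give an integer $n$ with $e^{\pi\ii n(1+\alpha)}=-1$. This is impossible because $\alpha$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Choose one point in each orbit of the rotation by $\alpha$, and pair consecutive points along the orbit. This is an odd matching with all lengths equal to one. Lemma~\ref{lem:matching} gives a bounded common fundamental domain. Lemma~\ref{lem:parity} excludes a measurable domain with finite moment of order $p\ge1$.

Let $0<p<1$, and choose an odd integer $q\ge3$ with $(q+2)^p<q$. We construct Borel sets $\RR/\ZZ=E_0\supset E_1\supset\cdots$ such that $E_n$ meets every orbit in a two-sided infinite sequence. The gaps of this sequence, measured in multiples of $\alpha$, will be odd and lie in $[q^n,(q+2)^n]$.

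Given $E_n$, choose a maximal subset in which distinct points of one orbit are at least $q(q+2)$ places apart in this sequence. It can be taken Borel: partition the circle into finitely many sufficiently short arcs, and add all admissible points from one arc at a time. By maximality, it cuts each sequence into finite intervals. Every integer at least $q(q+2)$ is a sum of terms equal to $q$ or $q+2$. Fixing one such sum for each integer, we cut the intervals into blocks of $q$ or $q+2$ consecutive points. Let $E_{n+1}$ consist of the first point of each block, and pair the other points of each block consecutively. Each new gap is a sum of $q$ or $q+2$ old gaps, so it has the required parity and size.

The gap bound gives $|E_n|\le q^{-n}$. The points that are never paired therefore form a null set, as does the union of their orbits. On these orbits, use the matching of length one instead. Lemma~\ref{lem:matching} gives a Lebesgue measurable common fundamental domain $\Omega$. The pairs formed from $E_n$ contribute a set of measure at most $2q^{-n}$, within distance $(q+2)^n+3$ of the origin. Consequently
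\[
 \int_\Omega|x|^p\,dx\le\sum_{n\ge0}2q^{-n}\bigl((q+2)^n+3\bigr)^p<\infty.\qedhere
\]
\end{proof}

\end{document}
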